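\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Cobordisms of immersions]{Cobordisms of immersions and real algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{$2020$ \textit{Mathematics Subject Classification.} 14P25, 57R42, 57R90}

\begin{abstract}
Let $M$ be a closed manifold of dimension less than $n$. We prove that every smooth immersion of $M$ into $\R^n$ can be approximated by immersions whose images are real algebraic subsets of $\R^n$ with no branches other than the immersed sheets. Thus every cobordism class of immersions is algebraic, which settles the problem left open by Akbulut and King in their work on the algebraicity of immersions. We also construct algebraic models for immersions between arbitrary closed manifolds. The proof uses the classifying space given by the homotopy principle to find, in each cobordism class, an immersion which lifts to an embedding in a finite covering of a neighborhood of its image.
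\end{abstract}
\maketitle

\section{Introduction}

Let $M$ and $P$ be smooth manifolds of dimensions $m$ and $n$, where $M$ is closed and $k=n-m$ is positive. Spaces of smooth maps carry the $C^\infty$ topology. An \emph{algebraic set} is the zero set of a family of real polynomials in some $\R^d$. For an algebraic set $X$, let $\mathcal R(X)$ denote its ring of regular functions, that is, of quotients of polynomials whose denominators have no zero on $X$. An \emph{algebraic model} of a closed manifold is an identification of it, by a diffeomorphism, with a nonsingular algebraic set.

We call a regular map $F:X\to X'$ \emph{finite} if it makes $\mathcal R(X)$ a finitely generated $\mathcal R(X')$-module. An immersion between nonsingular algebraic sets is called an \emph{algebraic immersion} if it is regular and finite. The image of an algebraic immersion is an algebraic set, and its only branches at a real point are the immersed sheets (Lemma \ref{finite}). In the terminology of Akbulut and King, it is an \emph{almost nonsingular} algebraic set (\cite{AK4}, \cite{Ak}). Finiteness is the essential condition here. It is easy to approximate an immersion into $\R^n$ by a regular one, but when $n\leqq 2m$ the Zariski closure of the image has in general further real points, at which two conjugate non-real sheets meet.

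Two immersions of closed $m$-manifolds into $P$ are \emph{cobordant} if they are the two ends of an immersion of a compact $(m+1)$-manifold into $P\times[0,1]$ which is a product near the ends. Let $\Imm_k(P)$ denote the set of cobordism classes, with disjoint union as addition. Our main result is the following.

\begin{theorem}\label{main}
Let $f:M\to\R^n$ be an immersion and let $\mathcal U$ be a neighborhood of $f$. Then $M$ has an algebraic model for which $\mathcal U$ contains an algebraic immersion. In particular, an arbitrarily small regular homotopy carries $f$ to an immersion whose image is an almost nonsingular algebraic subset of $\R^n$, and every element of $\Imm_k(\R^n)$ is represented by an algebraic immersion.
\end{theorem}

We will derive it from a theorem in which the target is any closed manifold, but its algebraic structure is not prescribed.

\begin{theorem}\label{model}
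Let $P$ be closed. Let $f:M\to P$ be an immersion and let $\mathcal U$ be a neighborhood of $f$. Then $M$ and $P$ have algebraic models for which $\mathcal U$ contains an algebraic immersion.
\end{theorem}

An immersion $f:M\to P$ will be called a \emph{virtual embedding} if there are a compact $n$-dimensional submanifold $W\subset P$ with $f(M)\subset\operatorname{Int}W$, a covering $\widetilde W\to W$ with a finite constant number of sheets, and an embedding $M\to\widetilde W$ which lifts $f$. The covering is required only over $W$, so the notion has content even when $P$ is simply connected. The topological part of the proof is the next theorem.

\begin{theorem}\label{virtual}
If $P$ is closed, then every element of $\Imm_k(P)$ is represented by a virtual embedding.
\end{theorem}

The approximation of submanifolds by algebraic sets goes back to Nash \cite{Nash} and Tognoli \cite{Tog}, whose theorem needs $n\geqq2m+1$. Akbulut and King \cite{AK3} approximated any closed submanifold of $\R^n$ by the nonsingular part of an algebraic subset of $\R^n$, and by a nonsingular algebraic subset of $\R^{n+1}$. They treated immersed surfaces in algebraic $3$-manifolds in \cite{AK2}. In \cite{AK4} they proved that an immersion into $\R^n$ can be approximated by almost nonsingular algebraic sets as soon as it is cobordant to one. What remained was to decide which cobordism classes have such a representative; see also the survey \cite{Ak}.

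Banecki \cite{Ban} has recently solved the problem for embeddings, in the strong form that the approximating set is the real locus of a nonsingular subvariety of $\C^n$. Together with \cite{AK4}, this covers the cobordism classes which contain an embedding. Many classes contain none, the class of Boy's surface being the simplest example. Multiple points cause a new difficulty, because the unwanted real points and the true double points lie in general on the same irreducible component of the double locus. Theorem \ref{main} covers all classes, in all dimensions and positive codimensions.

Our method follows the scheme used by Ando \cite{Ando} for maps with singularities of a given class. In that scheme the homotopy principle and the Pontrjagin--Thom construction turn cobordism classes into homotopy classes of maps to a classifying space, and two classes of maps are compared through the homology of their classifying spaces. We apply it to immersions, whose classifying space was found by Wells \cite{Wells} and Koschorke and Sanderson \cite{KS}, and to virtual embeddings. The comparison, which is a form of the Barratt--Priddy--Quillen theorem \cite{BP}, gives Theorem \ref{virtual}. Virtual embeddings can be made algebraic because a covering can be made algebraic with all of its sheets real.

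The passage from one representative to its whole cobordism class uses Tognoli's doubling argument and the idea, due to Akbulut and King (\cite{AK3}, \cite{AK4}), of moving non-real points away by changing one coordinate. We prove the version that we need. The passage from Theorem \ref{model} to Theorem \ref{main} uses an embedding theorem for singular algebraic sets, Proposition \ref{embed}. For nonsingular sets, results of that kind are due to Banecki \cite{Ban}, and we claim nothing new in that case.

Section 2 collects the facts about algebraic sets that we use. We will prove Theorem \ref{virtual} in Section 3 and make virtual embeddings algebraic in Section 4. Section 5 contains the lemma on non-real points, and Section 6 the proof of Theorem \ref{model}. The embedding theorem is proved in Section 7. In Section 8 we will prove Theorem \ref{main} and show that Theorem \ref{model} fails once cross caps are allowed.

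\section{Preliminaries}

We refer to \cite{BCR} for the following facts.

(2-i) The maximal ideals of $\mathcal R(X)$ are the points of $X$, and $\mathcal R(X)\to\mathcal R(Y)$ is onto for an algebraic subset $Y$. A regular map becomes polynomial when its source is replaced by its graph.

(2-ii) The inverse image of a nonsingular algebraic subset under a regular map of nonsingular algebraic sets which is transverse to it is nonsingular. If $X'\subset X$ are nonsingular algebraic sets of the same dimension, then $X\setminus X'$ is a nonsingular algebraic set.

(2-iii) Let $N\subset\R^d$ be a closed smooth submanifold and let $I$ be an ideal of polynomials. If a smooth function on $N$ is, near every point, a combination of elements of $I$ with smooth coefficients, then it is a $C^\infty$ limit of elements of $I$. This follows from a partition of unity and the Weierstrass theorem.

We write $X_\C$ for the Zariski closure in $\C^d$ of an algebraic set $X\subset\R^d$. Complex algebraic sets and polynomial maps between them are always defined over $\R$. For such maps the word finite has its usual meaning, which is equivalent to proper.

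An unoriented bordism class in $\mathfrak N_*(U)$ of a nonsingular algebraic set $U$ is called \emph{algebraic} if it is represented by a regular map from a compact nonsingular algebraic set. The zero class is algebraic, and so is every class when $U$ is a point (\cite{Mil}). We will use two known extensions of the Nash--Tognoli theorem.

\begin{theorem}[{\cite{BT}, \cite[Section 2.8]{AK5}}]\label{NT}
Let $g:N\to U$ be a smooth map from a closed manifold to a nonsingular algebraic set, and assume that its bordism class is algebraic. Let $L\subset N$ be a closed hypersurface with trivial normal bundle, possibly empty, with an algebraic model for which $g|L$ is regular. Then every neighborhood of $g$ contains a map $G$ with $G|L=g|L$ which is regular for some algebraic model of $N$. In this model $L$ is an algebraic subset with its given structure.
\end{theorem}

\begin{theorem}[\cite{AK1}]\label{RN}
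Given finitely many closed submanifolds in general position in a closed manifold $N$, there is an algebraic model of $N$ in which all of them are nonsingular algebraic subsets.
\end{theorem}

Composites of finite regular maps are finite, and so are inclusions of algebraic subsets by (2-i).

\begin{lemma}\label{finite}
Let $F:X\to X'$ be a finite regular map. Then $Y=F(X)$ is an algebraic set and $F:X\to Y$ is finite. For $y\in Y$, the completed local ring of $Y$ at $y$ injects into the product of the completed local rings of $X$ at the points of $F^{-1}(y)$.
\end{lemma}

\begin{proof}
Let $Y'$ be the Zariski closure of $F(X)$ in $X'$. Then $\mathcal R(Y')\subset\mathcal R(X)$ is a finite extension, so every maximal ideal of $\mathcal R(Y')$ lies under a maximal ideal of $\mathcal R(X)$. By (2-i) we get $Y'=Y$. The last assertion follows by completing the extension at $y$, since completion is exact on finitely generated modules.
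\end{proof}

\begin{lemma}\label{criterion}
Let $V\subset\C^d$ be an algebraic set, let $\pi:V\to\C^e$ be a finite polynomial map, and set $X=V\cap\R^d$. If $P\subset\R^e$ is an algebraic set with $\pi^{-1}(P)=X$, then the regular map $\pi:X\to P$ is finite.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of real polynomials on $\R^e$ without zeros on $P$. The maximal ideals of $\mathcal S^{-1}\R[y_1,\dots,y_e]$ are the points of $P$. The ring $\mathcal S^{-1}\R[V]$ is finite over this ring, so its maximal ideals are the points of $\pi^{-1}(P)=X$. Hence a polynomial without zeros on $X$ is invertible in it, and $\mathcal S^{-1}\R[V]\to\mathcal R(X)$ is onto.
\end{proof}

\begin{lemma}\label{quotient}
Let a finite group $\Gamma$ act linearly on $\R^d$ and preserve a compact nonsingular algebraic set $X$. Assume that
\begin{equation}\label{star}
\gamma z\neq\bar z\qquad\text{for all }z\in X_\C\text{ and all }\gamma\in\Gamma\setminus\{1\}.
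\end{equation}
Then $X/\Gamma$ is a nonsingular algebraic set with coordinate ring $\R[X]^\Gamma$. The projection $X\to X/\Gamma$ is a local diffeomorphism, and every point of $X_\C$ over $X/\Gamma$ is real.
\end{lemma}

\begin{proof}
The map $X_\C\to X_\C/\Gamma$ is finite and its fibers are the orbits. If the image of $z$ is real, then $\bar z\in\Gamma z$, and \eqref{star} gives $\bar z=z$. Thus the real locus of $X_\C/\Gamma$ is $X/\Gamma$. By \eqref{star} the action is free on $X$, so the quotient map is \'etale along $X$. This gives the remaining assertions.
\end{proof}

\section{Classifying space}

Let $T=MO(k)$, with base point $*$. Let $B_q$ be the space of $q$-element subsets of $\R^\infty$, which is a classifying space of the symmetric group $\Sigma_q$. Let $A_q$ be the space of such subsets in which every point carries a label in $T$. We identify $B_q$ with the subspace of $A_q$ where all labels are $*$. Let $C$ be the quotient of $\coprod_qA_q$ in which points labelled $*$ may be deleted, and let $\rho:A_q\to C$ be the natural map. It sends $B_q$ to the empty configuration, also denoted by $*$.

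Given an immersion $f:M\to P$, extend it to an immersion $\bar f$ of its normal disk bundle $D$, and choose $e:D\to\R^\infty$ such that $(\bar f,e)$ is an embedding. Let $\tau:D\to T$ be the Thom map, which sends $\partial D$ to $*$. The Pontrjagin--Thom map of $f$ is
\[
c_f:P\to C,\qquad c_f(y)=\{(e(w),\tau(w))\mid \bar f(w)=y\}.
\]
The following theorem is a consequence of the Smale--Hirsch homotopy principle \cite{Hir} and of the equivalence $C\simeq\Omega^\infty S^\infty T$ (\cite{Seg}).

\begin{theorem}[\cite{Wells}, \cite{KS}]\label{PT}
For a closed manifold $P$, the assignment $f\mapsto c_f$ gives a bijection $\Imm_k(P)\to[P,C]$ which carries disjoint union to the loop sum. In particular, $\Imm_k(P)$ is a group.
\end{theorem}

Let $Z_q$ and $Z'_q$ be the mapping cones of the inclusions $B_q\subset A_q$ and $B_q\times *\subset B_q\times C$. Forgetting the labels gives $A_q\to B_q$. Together with $\rho$ it defines a map of pairs
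\[
\theta:(A_q,B_q)\longrightarrow(B_q\times C,B_q\times *),
\]
and hence a map $\theta:Z_q\to Z_q'$.

\begin{proposition}\label{conn}
For fixed $n$ and sufficiently large $q$, the map $\theta:Z_q\to Z'_q$ is $n$-connected.
\end{proposition}

\begin{proof}
The group $\pi_1(T)$ is trivial for $k>1$ and is $\Z/2$ for $k=1$. By van Kampen's theorem, $\pi_1(Z_q)$ is the quotient of $\pi_1(T)\wr\Sigma_q$ by the normal closure of $\Sigma_q$, which is $\pi_1(T)$. Also $\pi_1(Z'_q)=\pi_1(C)=\pi_1(T)$, and $\theta$ is an isomorphism on these groups. In particular, every local system on $Z'_q$ comes from $C$. By the Whitehead theorem it suffices to show that the map of pairs $\theta$ is an isomorphism on homology with coefficients in such a system, in a range of degrees which tends to infinity with $q$.

Let $A^r\subset A_q$ and $C^r\subset C$ be the subspaces where at most $r$ labels differ from $*$. Then $A^0=B_q$, $C^0=*$, and $\theta$ preserves these filtrations. Let $S_r$ be the space of $r$-element subsets of $\R^\infty$ labelled in $BO(k)$. The sum of the $r$ universal $k$-planes is a vector bundle $\xi_r$ of dimension $rk$ over $S_r$. For $1\leqq r\leqq q$, let $G_r\to S_r$ be the fiber bundle whose fiber over a configuration is the space of $(q-r)$-element subsets of its complement.

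By excision, $(A^r,A^{r-1})$ has the homology of the disk and sphere bundle pair of the pull-back of $\xi_r$ to $G_r$. The pair $(B_q\times C^r,B_q\times C^{r-1})$ is described in the same way over $B_q\times S_r$. The map $\theta$ corresponds to the map $G_r\to B_q\times S_r$ over $S_r$ which takes the union of the two subsets. On fibers this is the stabilization $B\Sigma_{q-r}\to B\Sigma_q$. By Nakaoka's theorem \cite{Nak}, it is an isomorphism on homology with constant coefficients in degrees less than $(q-r)/2$.

Our local systems, including the orientation system of $\xi_r$, are pulled back from $S_r$. The Thom isomorphism and the Serre spectral sequence over $S_r$ therefore show that, for fixed $r$, the map $\theta$ is a homology isomorphism on the $r$-th pairs in a range which tends to infinity with $q$. For every $r$, both $r$-th pairs have no homology in degrees less than $r$. The five lemma completes the proof.
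\end{proof}

\begin{proof}[Proof of Theorem \ref{virtual}]
Let $c:P\to C$ represent the given class. The inclusion $C\subset Z'_q$ given by a point of $B_q$ is a section of the projection $Z'_q\to C$. The composite of $\theta$ with this projection is the extension of $\rho$ by the constant map on the cone, which we again call $\rho$. By Proposition \ref{conn} there is, for large $q$, a map $g:P\to Z_q$ with $\rho\circ g\simeq c$.

Choose a compact $n$-dimensional submanifold $W\subset P$ which contains $g^{-1}(A_q)$ in its interior and is disjoint from the inverse image of the cone point. Retracting the punctured cone onto $B_q$, we obtain a map $g_W:W\to A_q$ which sends a neighborhood of $\partial W$ into $B_q$. The map $\rho\circ g$ equals $\rho\circ g_W$ on $W$ and equals $*$ elsewhere.

The map $g_W$ is the same thing as a $q$-sheeted covering $\widetilde W\subset W\times\R^\infty$ of $W$ together with a map $\widetilde W\to T$ which is constant near $\partial\widetilde W$. By transversality, the latter is homotopic, relative to the boundary, to the Pontrjagin--Thom collapse of a closed submanifold $M_0\subset\operatorname{Int}\widetilde W$ of codimension $k$. The projection $f_0:M_0\to P$ is a virtual embedding, and $c_{f_0}\simeq\rho\circ g$ by the definition of $c_{f_0}$. Now apply Theorem \ref{PT}.
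\end{proof}

\section{Algebraic models of virtual embeddings}

Let us call an immersion between closed manifolds \emph{approximable} if the conclusion of Theorem \ref{model} holds for every neighborhood of it. Homology groups in this section have coefficients in $\Z/2$.

\begin{proposition}\label{cover}
Let $\widetilde P\to P$ be a $q$-sheeted covering of closed manifolds, and let $M\subset\widetilde P$ be a closed submanifold of positive codimension. Then the projection $M\to P$ is approximable.
\end{proposition}

\begin{proof}
\emph{Step 1: an algebraic target.} By Thom's theorem \cite{Thom} there are smooth maps $v_i:V_i\to\widetilde P$ from closed manifolds whose fundamental classes form a basis of $H_*(\widetilde P)$. We may take them transverse to $M$. For large $a$, choose disjoint embeddings of the $V_i$ into $S^a$. They lift the $v_i$ to disjoint embeddings into $X=\widetilde P\times S^a$, transverse to $X_0=M\times S^a$. By Theorem \ref{RN} we may regard $X$ as a nonsingular algebraic set in which $X_0$ and the $V_i$ are nonsingular algebraic subsets. Let $j:\widetilde P\to X$ be the inclusion of a slice. It is transverse to $X_0$, we have $j^{-1}(X_0)=M$, and $j\circ v_i$ is homotopic to the inclusion of $V_i$.

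Let $S$ be the Stiefel manifold of orthonormal frames $(e_1,\dots,e_q)$ in $\R^\ell$, where $\ell\gg n,q$. The permutation action of $\Sigma_q$ on $S\times X^q$ satisfies \eqref{star}. Indeed, a complex point of $S$ satisfies $e_i\cdot e_{i'}=\delta_{ii'}$ for the bilinear dot product, while $e_i\cdot\bar e_i>0$. So $\bar e_i=e_{i'}$ forces $i=i'$. By Lemma \ref{quotient},
\[
U=(S\times X^q)/\Sigma_q\qquad\text{and}\qquad\widetilde U=(S\times X^q)/\Sigma_{q-1}
\]
are nonsingular algebraic sets. The covering $\widetilde U\to U$ extends to a finite map $\widetilde U_\C\to U_\C$ under which only real points have real images. The last factor of $X^q$ gives a regular map $\lambda:\widetilde U\to X$.

Let $\widehat P\subset\widetilde P^q$ be the principal $\Sigma_q$-bundle over $P$ of orderings of the fibers. Since $S$ is highly connected, there is a smooth equivariant map $\widehat P\to S$. We obtain a map
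\[
g:P\longrightarrow U'=(S\times\widetilde P^q)/\Sigma_q\longrightarrow U,
\]
where the second arrow is induced by $j$. It is covered by a map of coverings $\tilde g:\widetilde P\to\widetilde U$ with $\lambda\circ\tilde g=j$.

\emph{Step 2: the bordism class of $g$ is algebraic.} Singular manifolds whose fundamental classes span $H_{\leqq n}(U')$ generate $\mathfrak N_{\leqq n}(U')$ over $\mathfrak N_*$ (\cite{CF}), and all elements of $\mathfrak N_*$ are algebraic. It therefore suffices to span $H_{\leqq n}(U')$ by singular manifolds whose images in $\mathfrak N_*(U)$ are algebraic.

For a sequence $\mathbf i=(i_1,\dots,i_q)$, set $V_{\mathbf i}=V_{i_1}\times\dots\times V_{i_q}$, and let $\Sigma_{\mathbf i}\subset\Sigma_q$ be the stabilizer of $\mathbf i$. The classes $[V_{\mathbf i}]$ form a basis of $H_*(\widetilde P^q)$ which is permuted by $\Sigma_q$. By Shapiro's lemma, the $E^2$-term of the Serre spectral sequence of $U'\to S/\Sigma_q$ is, in total degrees at most $n$,
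\begin{equation}\label{E2}
\bigoplus_{\mathbf i}H_*(B\Sigma_{\mathbf i})\otimes[V_{\mathbf i}],
\end{equation}
where $\mathbf i$ runs over representatives of the orbits. The group $\Sigma_{\mathbf i}$ is a product of symmetric groups, so its mod $2$ cohomology is detected on elementary abelian $2$-subgroups (\cite{Qui}). Hence $H_*(B\Sigma_{\mathbf i})$ is spanned by the classes of the manifolds $R/\Gamma$, where
\[
\Gamma=(\Z/2)^b\subset\Sigma_{\mathbf i},\qquad R=S^{r_1}\times\dots\times S^{r_b},
\]
and $\Gamma$ acts on $R$ by the antipodal maps of the factors.

There is a $\Gamma$-equivariant polynomial map $R\to S$. To construct it, regard a frame as an isometric linear map $\R^q\to\R^\ell$, and choose an orthonormal basis $w_1,\dots,w_q$ of $\R^q$ consisting of eigenvectors of $\Gamma$. The character of $w_c$ is the product of the characters of the factors $\Z/2$ indexed by some subset $J_c\subset\{1,\dots,b\}$. Send $(x_1,\dots,x_b)\in R$ to the map which takes $w_c$ to the unit vector $\bigotimes_{t\in J_c}x_t$, the $q$ tensor products being placed in mutually orthogonal subspaces of $\R^\ell$. This is possible for all the manifolds $R$ with $\dim R\leqq n$ once $\ell\geqq 2^nq$.

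This map and the $v_i$ define a singular manifold $(R\times V_{\mathbf i})/\Gamma\to U'$. It is fibered over $R/\Gamma$, and the leading term of its fundamental class in \eqref{E2} is $[R/\Gamma]\otimes[V_{\mathbf i}]$. These terms span \eqref{E2}, so these singular manifolds span $H_{\leqq n}(U')$.

The action of $\Gamma$ on $R\times V_{\mathbf i}$ satisfies \eqref{star}, because $x\cdot x=1$ is incompatible with $\bar x=-x$. So $(R\times V_{\mathbf i})/\Gamma$ is a compact nonsingular algebraic set. Its map to $U$ is homotopic to the map induced by $R\to S$ and the inclusion $V_{\mathbf i}\subset X^q$, and that map is regular. This completes Step 2.

\emph{Step 3: the model.} By Theorem \ref{NT}, $P$ has an algebraic model with a regular map $G:P\to U$ arbitrarily close to $g$. By (2-i) we may assume that $G$ is polynomial. The fiber product $P\times_U\widetilde U$ formed with $G$ is a nonsingular algebraic set. Since $G$ is close to $g$, we can identify it with $\widetilde P$ as a covering of $P$, so that the regular map $\widetilde G:\widetilde P\to\widetilde U$ is close to $\tilde g$. Lemma \ref{criterion}, applied to $P_\C\times_{U_\C}\widetilde U_\C\to P_\C$, shows that $\widetilde P\to P$ is finite.

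The map $\lambda\circ\widetilde G$ is close to $j$. Hence $M'=(\lambda\circ\widetilde G)^{-1}(X_0)$ is a nonsingular algebraic subset of $\widetilde P$, and it is the image of an embedding of $M$ close to the inclusion. The projection $M'\to P$ is the required algebraic immersion.
\end{proof}

\begin{proposition}\label{valg}
Every virtual embedding $f:M\to P$ into a closed manifold is approximable.
\end{proposition}

\begin{proof}
Let $\widetilde W\to W$ be as in the definition. Let $P_0\subset P\times[-1,0]$ be the boundary of $W\times[-1,0]$ with its corners rounded. We arrange that $P_0$ coincides with $P=P\times0$ near $f(M)$. The covering pulls back to $P_0$. By Proposition \ref{cover}, $M$ and $P_0$ have algebraic models with an algebraic immersion $F:M\to P_0$ arbitrarily close to $f$. Its image $Y$ is an algebraic set, near which $P_0$ coincides with $P$. It remains to find an algebraic model of $P$ which contains $Y$.

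Choose a cobordism from $P$ to a compact nonsingular algebraic set $P_1$, and let $N$ be its double. There is a smooth function $u$ on $N$ with regular value $0$ and $u^{-1}(0)=P\sqcup P_1$. We place $P_0$ in a bicollar $P\times[-2,2]$ of $P$ which is disjoint from $P_1$. By Theorem \ref{NT}, with $U$ a point, $N$ has an algebraic model containing $P_0\sqcup P_1$ as an algebraic subset.

Let $I$ be the ideal of $Y\cup P_1$. Near a point of $Y$, the function $u$ vanishes on the nonsingular hypersurface $P_0$. It is therefore a smooth multiple of a polynomial vanishing on $P_0\cup P_1$, and such a polynomial lies in $I$. The same holds near a point of $P_1$. At any other point some element of $I$ is nonzero. By (2-iii), $u$ can be approximated by some $u'\in I$.

Then $u'^{-1}(0)=P'\sqcup P_1$, where $P'$ is the graph in the bicollar of a smooth function on $P$, and $Y\subset P'$. By (2-ii), $P'$ is a nonsingular algebraic set. The projection $P'\to P$ is a diffeomorphism which fixes $Y$, so it is an algebraic model of $P$. For this model $F$ is the composite of the finite maps $M\to Y\subset P'$.
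\end{proof}

\section{Non-real points}

The next lemma removes the non-real points which lie over a compact set of real values. It is used in both Sections 6 and 7. We write $T_aV$ for the Zariski tangent space.

\begin{lemma}\label{push}
Let $V\subset\C^d$ be an algebraic set and $\pi:V\to\C^e$ a finite polynomial map. Let $Q\subset\R^e$ be compact and set $E=\pi^{-1}(Q)$. Let $K$ be a compact and relatively open subset of $E\cap\R^d$. Suppose that

\emph{(i)} $g$ is a real polynomial such that $d(\pi,g)$ is injective on $T_aV$ for all $a\in K$,

\emph{(ii)} $I$ is an ideal of real polynomials whose common zeros in $E$ lie in $K$.

\noindent Then for every $R>0$ there is a sequence $h_\nu\in I$, tending to zero in the $C^\infty$ topology on a neighborhood of $K$ in $\R^d$, such that
\[
(g+h_\nu)(z)\notin[-R,R]\qquad\text{for all }z\in E\setminus K.
\]
\end{lemma}

\begin{proof}
The set $E$ is compact. We first claim that $K$ has a compact neighborhood $E_1$ in $E$ with $E_1\cap\R^d=K$ such that, for some $c>0$,
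\begin{equation}\label{est}
|\im g(z)|\geqq c\,|\im z|\qquad\text{on }E_1.
\end{equation}
Otherwise there are non-real points $z_i\in E$ converging to some $a\in K$ with $\im g(z_i)/|\im z_i|\to0$. We may assume that $\im z_i/|\im z_i|$ converges to a unit vector $v$. For every real polynomial $p$ we then have $\im p(z_i)/|\im z_i|\to dp_a(v)$. Applying this to the equations of $V$, to the components of $\pi$ and to $g$, we find that $v\in T_aV$ and $d(\pi,g)_a(v)=0$. This contradicts (i).

Fix $y\in Q$. The set $S=\pi^{-1}(y)\setminus K$ is finite and invariant under conjugation. Let $J$ be the ideal of real polynomials vanishing on $S$. By (ii), $I+J$ is the unit ideal, so some $b\in I$ equals $2$ on $S$. The sum $\sigma$ of the squares of a set of generators of $J$ vanishes on $S$ and is positive on $K$. For $\mu>\max_K\sigma$ and large $t$, the polynomial
\[
l_y=b\,(1-\sigma/\mu)^t\in I
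\]
equals $2$ on $S$ and satisfies $|l_y|<1$ on $K$. Since $E$ is compact, $y$ has a neighborhood $O_y$ in $\R^e$ such that every $z\in E$ with $\pi(z)\in O_y$ satisfies
\begin{equation}\label{alt}
\bigl(z\in E_1\text{ and }|l_y(z)|<1\bigr)\qquad\text{or}\qquad|l_y(z)-2|<1/2.
\end{equation}
Cover $Q$ by finitely many of these neighborhoods $O_i$, with polynomials $l_i$. Choose smooth functions $\phi_i\geqq0$ supported in $O_i$ with $\sum\phi_i=1$ on $Q$.

By Runge's theorem there is, for each $\varepsilon>0$, a real polynomial $p_\varepsilon$ in one variable such that $p_\varepsilon(0)=0$, $|p_\varepsilon(\zeta)|\leqq\varepsilon$ for $|\zeta|\leqq1$, and $|p_\varepsilon(\zeta)-1|\leqq\varepsilon$ for $|\zeta-2|\leqq1/2$. Set $R'=R+1+\max_E|g|$ and define
\[
h^*=R'\sum_i(\phi_i\circ\pi)\cdot p_\varepsilon(l_i)
\]
on $E\cup\R^d$, where $\pi$ takes real values. By \eqref{alt},
\[
|\im h^*|\leqq R'\varepsilon\ \text{ on }E,\qquad|h^*-R'|\leqq R'\varepsilon\ \text{ on }E\setminus E_1.
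\]

On the neighborhood $\{|l_i|<1\text{ for all }i\}$ of $K$ in $\C^d$, all the $p_\varepsilon(l_i)$ are bounded by $\varepsilon$. The Cauchy estimates now have two consequences. First, $h^*\to0$ in the $C^\infty$ topology on the real points of this neighborhood as $\varepsilon\to0$. Second, $|\im h^*(z)|\leqq c_1\varepsilon|\im z|$ on an open neighborhood $E_0$ of $K$ in $E$, where $c_1$ and $E_0$ do not depend on $\varepsilon$. On the compact set $E_1\setminus E_0$, the function $|\im z|$ has a positive lower bound. Hence for small $\varepsilon$,
\begin{equation}\label{two}
|\im h^*(z)|\leqq\tfrac c3|\im z|\ \text{ on }E_1,\qquad\operatorname{Re}(g+h^*)>R+\tfrac12\ \text{ on }E\setminus E_1.
\end{equation}

With $\varepsilon$ fixed, replace the $\phi_i$ by real polynomials which approximate them closely, with their derivatives, on a large ball. This turns $h^*$ into a polynomial $h$, which lies in $I$ because $p_\varepsilon(0)=0$. The imaginary part of the real polynomial $p_\varepsilon(l_i)$ is bounded on $E$ by a multiple of $|\im z|$. So we can arrange that $h$ satisfies \eqref{two} with $c/2$ and $R$ in place of $c/3$ and $R+1/2$. By \eqref{est}, $g+h$ is not real on $E_1\setminus K$, and its real part exceeds $R$ on $E\setminus E_1$. Letting $\varepsilon\to0$ and improving the approximation of the $\phi_i$ gives the sequence $h_\nu$.
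\end{proof}

\section{Proof of Theorem \ref{model}}

A smooth map $\phi:N\to P$ is said to have \emph{finite multiplicity} if the local algebra $C^\infty_a(N)/\phi^*(\mathfrak m_{\phi(a)})C^\infty_a(N)$ is finite-dimensional for all $a\in N$. When $N$ is closed and $\dim N\leqq\dim P$, such maps form an open and dense set, by a theorem of Tougeron (\cite{Tou}; see also \cite[Chapter VII, Section 2]{GG}).

\begin{proof}[Proof of Theorem \ref{model}]
\emph{Step 1: a regular cobordism.} By Theorems \ref{PT} and \ref{virtual}, there is a virtual embedding $f_0:M_0\to P$ such that $f\sqcup f_0$ is null-cobordant. Doubling a null-cobordism, we obtain a closed $(m+1)$-manifold $N$ and an immersion
\[
(\phi,t):N\longrightarrow P\times\R
\]
such that $0$ is a regular value of $t$, $t^{-1}(0)=M\sqcup M_0$, $\phi|M=f$ and $\phi|M_0=f_0$. The map $\phi$ takes the same values on the two halves of $N$, so its bordism class in $P$ is zero.

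We perturb $\phi$ three times. Each perturbation is so small that $(\phi,t)$ remains an immersion and $\phi|M$ remains in the interior of $\mathcal U$. First, since $m+1\leqq n$, we arrange that $\phi$ has finite multiplicity, a property which survives the later perturbations. The new map $\phi|M_0$ is still a virtual embedding. Second, by Proposition \ref{valg}, we choose algebraic models of $M_0$ and $P$ and arrange that $\phi|M_0$ is an algebraic immersion. Third, by Theorem \ref{NT}, we choose an algebraic model of $N$ containing $M_0$ and make $\phi$ regular without changing $\phi|M_0$. By (2-i) we may assume that $\phi$ is polynomial.

\emph{Step 2: a finite complexification.} Let $A=\R[N]$. Since $\phi$ has finite multiplicity, $A$ is quasi-finite over $\R[P]$ at every point of $N$. By Zariski's main theorem (\cite[Chapter IV]{Ray}), there is an $\R[P]$-subalgebra $B\subset A$, finite over $\R[P]$, with the following property:
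\begin{equation}\label{zmt}
\text{for each }a\in N\text{ there is }s\in B\text{ with }s(a)\neq0\text{ and }B[1/s]=A[1/s].
\end{equation}
Let $V\subset\C^d$ be the algebraic set with real coordinate ring $B$. Then $\phi$ extends to a finite map $V\to P_\C$. By \eqref{zmt}, $N$ is identified biregularly with a compact Zariski open subset of $V\cap\R^d$, and $V$ and $N$ have the same local rings at its points. Set $E=\phi^{-1}(P)\subset V$. This set contains $V\cap\R^d$.

Let $I\subset B$ be the ideal of elements vanishing on $M_0$. We claim that its common zeros in $E$ are the points of $M_0$. Let $\mathcal S$ be the set of elements of $\R[P]$ without zeros on $P$. Then $\mathcal S^{-1}(B/I)$ is a subring of $\mathcal R(M_0)$, and $\mathcal R(M_0)$ is finite over it because $\phi|M_0$ is finite. A common zero of $I$ in $E$ defines a maximal ideal of this subring. That ideal lies under a maximal ideal of $\mathcal R(M_0)$, which is a point of $M_0$. This proves the claim.

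Next let $a\in M_0$. Take $p\in A$ vanishing on $M_0$ with $dp_a\neq0$, and take $s$ as in \eqref{zmt}. For large $i$, the element $s^ip$ lies in $I$, and it is a local equation of $M_0$ at $a$. At a point of $N\setminus M_0$ some element of $I$ is nonzero, by the claim. Hence (2-iii) gives $g\in I$ arbitrarily close to $t$ on $N$. In particular, $(\phi,g)$ is an immersion of $N$.

\emph{Step 3: the slice.} Apply Lemma \ref{push} with $\pi=\phi$, $Q=P$, $K=N$ and the inverse image of $I$ in the polynomial ring. We obtain $g'\in I$, arbitrarily close to $t$ on $N$, which has no zero in $E\setminus N$. Let $V'\subset V$ be the zero set of $g'$, and let $X=V'\cap\R^d$. Then $X=V'\cap E\subset N$, so $\phi:X\to P$ is finite by Lemma \ref{criterion}.

Since $g'$ is close to $t$ and vanishes on $M_0$, the set $X$ is nonsingular and $X=M'\sqcup M_0$, where $M'$ is the image of an embedding $M\to N$ close to the inclusion. By (2-ii), $M'$ is a nonsingular algebraic subset of $X$. Thus $\phi|M'$ is an algebraic immersion, and it lies in $\mathcal U$ under the identification $M\cong M'$.
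\end{proof}

\section{Embeddings of singular algebraic sets}

In the first two lemmas $n\geqq2$, $D\subset\C^n$ is an algebraic set of dimension at most $n-2$, $Z=D\cap\R^n$, and $\mathbb B\subset\R^n$ is a closed ball centered at $0$ and disjoint from $Z$.

Let $x\in\R^n\setminus Z$. We call a real direction $v$ \emph{good for $x$} if the complex projective line through $x$ in the direction $v$ misses the projective closure of $D$. The lines through $x$ which meet this closure form a proper algebraic subset of $\C P^{n-1}$, so the good directions are dense. If $v$ is good for $x$, then the linear projection along $v$ is finite on $D$, and $D+\C v$ is an algebraic set which does not contain $x$. Hence there is a polynomial $p_v\geqq0$ on $\R^n$ which is constant in the direction $v$, vanishes on $Z$ and is positive at $x$.

The following lemma is a real version of the Anders\'en--Lempert method \cite{AL}. The bracket identity in its proof is that of Kaliman and Kutzschebauch \cite{KK}.

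\begin{lemma}\label{shrink}
For every neighborhood $O$ of $0$ there is a biregular automorphism $\tau$ of $\R^n$ which fixes $Z$ pointwise and satisfies $\tau(\mathbb B)\subset O$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the group of biregular automorphisms of $\R^n$ fixing $Z$ pointwise. Let $\mathfrak g$ be the set of velocity fields at $s=0$ of smooth families $\tau_s\in\mathcal G$ with $\tau_0=\mathrm{id}$. It is a vector space, and it is invariant under $\mathcal G$. Let $\bar{\mathfrak g}$ be its closure under uniform convergence on compact sets. If $\xi\in\mathfrak g$ is the velocity field of $\tau_s$ and $\eta\in\mathfrak g$, then $[\xi,\eta]=\lim_{s\to0}(\tau_s^*\eta-\eta)/s$ lies in $\bar{\mathfrak g}$.

Fix $x^0\in\mathbb B$. Choose linear coordinates whose axes are good for $x^0$, with corresponding polynomials $p_1,\dots,p_n$. Let $a$ and $b$ be polynomials independent of $x_1$ and $x_2$ respectively, and set $\xi=ap_1\partial_1$ and $\eta=bp_2\partial_2$. The fields $\xi$, $\eta$ and $x_1\eta$ lie in $\mathfrak g$, since they generate shears. So does $x_1\xi$, by the family
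\[
x_1\longmapsto(1+sap_1+s^2a^2p_1^2)\,x_1,
\]
whose coefficient is positive. We have
\[
[\xi,x_1\eta]-[x_1\xi,\eta]=ab\,p_1p_2\,\partial_2 .
\]
Every monomial has the form $ab$. Hence $up_1p_2\partial_2\in\bar{\mathfrak g}$ for every polynomial $u$, and so for every continuous function $u$. Permuting the coordinates, we see that $\bar{\mathfrak g}$ contains all continuous fields supported sufficiently near $x^0$. By a partition of unity, it contains a field equal to $-x$ on $\mathbb B$.

Let $r$ be the radius of $\mathbb B$. Choose $0<\varepsilon<r$ such that $O$ contains the ball of radius $2\varepsilon$. Take a family $\tau_s$ whose velocity field $\zeta$ satisfies $|\zeta(x)+x|<\varepsilon/2$ on $\mathbb B$. For a small $s>0$ we have $|\tau_s(x)|\leqq(1-s)|x|+s\varepsilon$ on $\mathbb B$. Thus $\tau_s(\mathbb B)\subset\mathbb B$, and the $i$-th iterate of $\tau_s$ maps $\mathbb B$ into the ball of radius $(1-s)^ir+\varepsilon$. A high iterate is the required automorphism.
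\end{proof}

\begin{lemma}\label{remove}
There are a Zariski open set $O\supset\mathbb B$ of $\R^n$ and regular maps $\beta_\nu:\R^n\to\R^n\setminus Z$ such that $\beta_\nu^{-1}(O)=O$, each $\beta_\nu|O$ is a biregular automorphism of $O$, and $(\beta_\nu|O)^{-1}$ tends to the identity in the $C^\infty$ topology on compact subsets of $O$.
\end{lemma}

\begin{proof}
Choose linear coordinates $(y,t)\in\R^{n-1}\times\R$ whose $t$-axis is good for $0$, and let $p(y)$ be the corresponding polynomial. On $D$ the coordinate $t$ satisfies a monic equation over $\R[y]$. So there is a polynomial $c(y)$ with $|t|<c(y)$ on $Z$. Define
\[
\alpha_\nu(y,t)=\Bigl(y,\ c(y)+\frac{\nu p(y)}{1+\nu p(y)}\,\bigl(t-c(y)\bigr)\Bigr).
\]
The image of $\alpha_\nu$ misses $Z$. Indeed, $Z$ lies in $\{p=0\}$, and a point with $p(y)=0$ is sent to $(y,c(y))$. On $O'=\{p\neq0\}$ the map $\alpha_\nu$ is a biregular automorphism. Its inverse replaces $t$ by $t+(t-c)/(\nu p)$ and so tends to the identity.

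By Lemma \ref{shrink}, choose $\tau$ fixing $Z$ pointwise with $\tau(\mathbb B)\subset O'$. Then $O=\tau^{-1}(O')$ and $\beta_\nu=\tau^{-1}\circ\alpha_\nu\circ\tau$ have the stated properties.
\end{proof}

\begin{proposition}\label{embed}
Let $Y\subset\R^d$ be a compact algebraic set, possibly singular, of dimension less than $n$. Let $\varphi:\R^d\to\R^n$ be a smooth map which is injective on $Y$ and whose differential is injective on $T_aY$ for all $a\in Y$. Then for all $r$ and $\varepsilon>0$ there is a rational map $\Phi$, regular near $Y$, such that

\emph{(i)} the derivatives of $\Phi-\varphi$ of order at most $r$ are smaller than $\varepsilon$ on $Y$,

\emph{(ii)} $\Phi$ maps $Y$ biregularly onto an algebraic subset of $\R^n$.
\end{proposition}

\begin{proof}
The case of a finite set $Y$ is clear, so let $n\geqq2$. A limit of unit secant vectors or of unit Zariski tangent vectors of $Y$ is a Zariski tangent vector. By compactness, the hypothesis on $\varphi$ therefore persists under perturbations which are $C^1$-small on a neighborhood of $Y$. So we may assume that $\varphi$ is polynomial.

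Set $V=Y_\C$ and $e=\dim Y$. By Noether normalization there are real linear forms $l_1,\dots,l_e$ with $|z|\leqq\mathrm{const}\cdot(1+\max|l_i(z)|)$ on $V$. Add to $\varphi_i$, for $i\leqq e$, a small nonzero multiple of $l_i^s$, where $s>\deg\varphi$. Then $\pi=(\varphi_1,\dots,\varphi_{n-1})$ is proper on $V$, hence finite.

Let $\mathbb B$ be a ball of radius $R$ centered at $0$ which contains $\varphi(Y)$ in its interior. Apply Lemma \ref{push} with $Q$ the ball of radius $R$ in $\R^{n-1}$, $K=Y$, $g=\varphi_n$ and $I$ the unit ideal. We obtain a finite polynomial map $\Psi=(\pi,\varphi_n+h):V\to\C^n$, as close to $\varphi$ near $Y$ as we wish, with
\[
\Psi^{-1}(\mathbb B)=Y.
\]

Let $J\subset\R[x_1,\dots,x_n]$ be the annihilator of the cokernel of $\Psi^*:\R[x]\to\R[Y]$. Let $D\subset\Psi(V)$ be its complex zero set, and let $Z=D\cap\R^n$. By Nakayama's lemma, a real point $x$ lies outside $Z$ if and only if the fiber algebra $\R[Y]/\mathfrak m_x\R[Y]$ is $0$ or $\R$. For $x\in\mathbb B$ the fiber is empty or is a single point $a\in Y$. In the second case the fiber algebra is $\R$, because $d\Psi$ is injective on $T_aY$. Thus $Z\cap\mathbb B=\emptyset$. A real point of $\Psi(V)\setminus\Psi(Y)$ has a non-real point in its fiber and so lies in $Z$. Hence the algebraic set $Y_1=\Psi(V)\cap\R^n$ satisfies
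\[
\Psi(Y)\subset Y_1\subset\Psi(Y)\cup Z.
\]
Every irreducible component of $V$ meets $Y$, so $D$ contains the image of none of them. Therefore $\dim D<e\leqq n-1$.

Take $\beta=\beta_\nu$ from Lemma \ref{remove} with $\nu$ large, and set $\Phi=(\beta|O)^{-1}\circ\Psi$. Then (i) holds. Since $\beta$ misses $Z$, we have $\Phi(Y)=\beta^{-1}(Y_1)$, which is an algebraic set. Finally, let $u\in J$ be the sum of the squares of a set of generators, so that the real zero set of $u$ is $Z$. There are polynomials $u_i$ with $u(\Psi(z))\,z_i=u_i(\Psi(z))$ on $Y$. The regular map $(u_1/u,\dots,u_d/u)\circ\beta$ is inverse to $\Phi|Y$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\mathcal U$ is open. Regard $\R^n$ as the complement of a point in the smooth manifold $S^n$. By Theorem \ref{model}, there are an algebraic model of $M$, an algebraic model $\Sigma\subset\R^d$ of $S^n$, and an algebraic immersion $F:M\to\Sigma$ which misses that point and lies in $\mathcal U$. By Lemma \ref{finite}, $Y=F(M)$ is a compact algebraic set, and its dimension is $m<n$.

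Choose a smooth map $\varphi:\R^d\to\R^n$ which agrees, on a neighborhood of $Y$ in $\Sigma$, with the smooth identification of $\Sigma$ minus a point with $\R^n$. Since $T_aY\subset T_a\Sigma$ for $a\in Y$, Proposition \ref{embed} applies to $\varphi$. If $\Phi$ is sufficiently close to $\varphi$, then $\Phi\circ F$ is an immersion which lies in $\mathcal U$. It is the composite of the finite maps
\[
M\longrightarrow Y\overset{\cong}{\longrightarrow}\Phi(Y)\subset\R^n,
\]
and so it is an algebraic immersion. The remaining assertions follow from Lemma \ref{finite}, since a map close to $f$ is joined to $f$ by a small regular homotopy.
\end{proof}

Self-transverse immersions of closed manifolds are stable (\cite[Chapter III]{GG}). For them, Theorem \ref{model} gives the following exact statement.

\begin{corollary}\label{exact}
If $f:M\to P$ is a self-transverse immersion between closed manifolds with $m<n$, then $f$ itself is an algebraic immersion for suitable algebraic models of $M$ and $P$. Consequently, any class in $H_m(P;\Z/2)$ which is represented by an immersion is represented by an algebraic subset of some algebraic model of $P$.
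\end{corollary}

Theorem \ref{model} does not extend to the next class of singularities. Teichner \cite{Tei} has constructed a closed $6$-manifold $P$ with a class in $H_4(P;\Z/2)$ which is not algebraic in any algebraic model of $P$. By \cite{Thom} this class is $f_*[M]$ for a generic map $f:M^4\to P$. In these dimensions the only singularities of a generic map are cross caps, so $f$ is $\Omega^{1,0}$-regular in the notation of \cite{Ando}. The image of a fundamental class under a regular map is algebraic (\cite[Section 11.3]{BCR}). Hence no map homotopic to $f$ is regular for any algebraic models of $M$ and $P$.

We close with a problem. Let $\Omega$ be a class of singularities for which the homotopy principle holds. Determine, in terms of the classifying space of $\Omega$-regular maps, those $\Omega$-regular maps between closed manifolds which can be approximated by regular maps between algebraic models.

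\end{document}
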